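\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Tr}{Tr}

\title{On sharp extraction for the Erd\H{o}s--Falconer distance problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q$ be an odd prime power. The extraction theorem of Pham, Shen, and Xue finds in every $E\subset\F_q^{2m}$ an isometric copy of a planar set of size $\gg\min\{|E|/q^{m-1},q^2\}$. We prove that if $|E|\ge256q^{m+2}$, then $E$ contains an isometric copy of the \emph{entire} plane, and that this threshold is optimal up to the constant. Between $q^{m+1}$ and the threshold, the number of points of the plane that may have to be omitted has order exactly $q^{m+3}/|E|$. For $q^m\le|E|=o(q^{m+1})$, we obtain the optimal bound $(1-o(1))|E|/q^{m-1}$. The first two results extend, with sharp exponents, to quadratic spaces of any dimension in place of the plane.
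\end{abstract}

\section{Introduction}

The Erd\H{o}s--Falconer problem, posed by Iosevich and Rudnev \cite{IR}, asks how many points of $\F_q^d$ are needed to determine $\gg q$ distances. Here and below $q$ is an odd prime power. The exponent $(d+1)/2$ found in \cite{IR} is sharp for odd $d$ \cite{HIKR}, and for even $d$ the conjectured exponent is $d/2$. In the plane, the exponent $4/3$ was reached in \cite{CEHIK,BHIPR}, and the pinned exponent $5/4$ over prime fields in \cite{MPPRS}. Pham, Shen, and Xue \cite{PSX} then proved an extraction theorem which carries such planar results to all even dimensions. It is one of the ingredients in the recent proof by Pham, Shen, Tran, and Xue \cite{PSTX} of the conjecture over prime fields, up to logarithmic factors. The subject of this paper is the extraction theorem itself.

Let $(V,Q)$ be a nondegenerate quadratic space over $\F_q$, and let $P$ be a nondegenerate quadratic form on $\F_q^k$. A set $E\subset V$ \emph{contains an isometric copy} of $A\subset\F_q^k$ if there is an injection $\iota:A\to E$ with
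\begin{equation}\label{eq:iso}
 Q\bigl(\iota(a)-\iota(b)\bigr)=P(a-b)\qquad(a,b\in A).
\end{equation}
We write $\ex_P(E)$ for the largest size of such a set $A$. Put $H(u,v)=uv$. When $\dim V=2m$, there is a binary form $P_Q$, unique up to isometry, with $Q\simeq P_Q\perp H^{\perp(m-1)}$. We call $Q$ \emph{split} if $P_Q\simeq H$. Otherwise $P_Q$ is anisotropic. In this notation, \cite[Theorem~1.1]{PSX} states that
\begin{equation}\label{eq:PSX}
 \ex_{P_Q}(E)\ge\frac1{C_0}\,\frac{\lambda}{1+\lambda}\,q^2,
 \qquad\lambda=\frac{|E|}{q^{m+1}},
\end{equation}
for an absolute constant $C_0\ge1$.

However large $E$ is, \eqref{eq:PSX} guarantees only a portion of the plane. Keeping track of constants in its proof gives $\ex_{P_Q}(E)\ge q^2\lambda/(\lambda+2)$, which yields the whole plane once $|E|$ is about $2q^{m+3}$. Our main result identifies the true threshold, which is smaller by a factor of order $q$.

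\begin{theorem}\label{thm:main}
Let $m\ge2$, and let $Q$ be a nondegenerate quadratic form on $\F_q^{2m}$. For every $E\subset\F_q^{2m}$,
\[
 |E|\ge256\,q^{m+2}\quad\Longrightarrow\quad\ex_{P_Q}(E)=q^2.
\]
That is, $E$ contains an isometric copy of all of $(\F_q^2,P_Q)$. On the other hand, there is a set $E$ with $|E|=\frac12(q-1)^2q^m$ and $\ex_{P_Q}(E)\le q^2-q$.
\end{theorem}

For $m=2$ the example has positive density, and the proof shows that $|E|\ge\frac{191}{192}q^4$ is sufficient.

\paragraph{Below the threshold.}
Whenever $\lambda q^{m+1}$ is an integer between $1$ and $q^{2m}$, define
\[
 \Phi_Q(\lambda):=q^{-2}\min\bigl\{\ex_{P_Q}(E):E\subset\F_q^{2m},\ |E|=\lambda q^{m+1}\bigr\}.
\]
This is the proportion of the plane that the best possible extraction theorem would provide.

\begin{theorem}\label{thm:profile}
Let $m\ge2$, and let $Q$ be a nondegenerate quadratic form on $\F_q^{2m}$.
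\begin{enumerate}
\item[\rm(i)] If $1/q\le\lambda\le1$, then
\[
 (1-7\lambda^{1/3})\lambda\le\Phi_Q(\lambda)\le\lambda+q^{-2}.
\]
\item[\rm(ii)] If $1/q\le\lambda\le1$ and $Q$ is not split, then, with an absolute implied constant,
\[
 \Phi_Q(\lambda)=\Bigl(\lambda-\frac{\lambda^2}2\Bigr)\Bigl(1+O\bigl(q^{-1/4}\sqrt{\log q}\bigr)\Bigr).
\]
\item[\rm(iii)] If $1\le\lambda\le(q-1)^2/(2q)$, then
\[
 \frac{2^{-10}}{\lambda}\le1-\Phi_Q(\lambda)\le\frac2{\lambda+2}.
\]
\end{enumerate}
\end{theorem}

Thus, in the worst case, the number of omitted points has order $q^2/\lambda$ from $\lambda=1$ up to $\lambda\approx q/2$, where it is still at least $q$. It then falls to zero while $|E|$ grows by only a constant factor.

\paragraph{Consequences for distances and configurations.}
Write $\Delta_Q(E)=\{Q(x-y):x,y\in E\}$ and $\Delta_{Q,x}(E)=\{Q(x-y):y\in E\}$. For $t\ge1$, let $\alpha_Q(t)$ be the largest size of a set $E$ with $|\Delta_Q(E)|\le t$. By Theorem~\ref{thm:profile}(i), the reduction to the plane does not lose even a constant factor.

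\begin{corollary}\label{cor:transfer}
Let $Q$ be as in Theorem~\ref{thm:main}, and suppose that $\mu:=\alpha_{P_Q}(t)/q^2\le1/2$. Then
\[
 q^{m-1}\alpha_{P_Q}(t)\le\alpha_Q(t)\le\bigl(1+O(\mu^{1/3}+q^{-1})\bigr)\,q^{m-1}\alpha_{P_Q}(t).
\]
The same holds if $\alpha$ is defined by the pinned condition $\max_{x\in E}|\Delta_{Q,x}(E)|\le t$.
\end{corollary}

For the sum of squares and $t\le cq$ with $c$ small, the planar $4/3$ theorem gives $\mu\ll q^{-2/3}$; see \cite[Proposition~2.2]{PSX}. The extremal size in dimension $2m$ is then asymptotic to $q^{m-1}$ times the planar one.

Theorem~\ref{thm:main} produces all planar configurations at once, with a threshold that does not depend on their size.

\begin{corollary}\label{cor:pins}
Let $Q$ be as in Theorem~\ref{thm:main}, and let $E\subset\F_q^{2m}$. After fewer than $256q^{m+2}$ points are removed, $E$ is a disjoint union of isometric copies of $(\F_q^2,P_Q)$. For every remaining point $x$, every $A\subset\F_q^2$, and every $a\in A$, there is an injection $\iota:A\to E$ satisfying \eqref{eq:iso} and $\iota(a)=x$.
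\end{corollary}

For comparison, Iosevich and Parshall \cite{IP} embed every distance graph with $n$ vertices and maximum degree $s$ when $|E|\ge12n^2q^{(d-1)/2+s}$. Their graphs need not be realizable in the plane, but their exponent grows with the degree.

\paragraph{Other dimensions.}
If $P$ and $Q$ are nondegenerate forms of dimensions $k\ge1$ and $d>k$, then
\begin{equation}\label{eq:witt}
 Q\simeq P\perp N\perp H^{\perp r},
\end{equation}
where $N$ is anisotropic of dimension $0$, $1$, or $2$. We have $r\ge1$ whenever $d\ge k+3$. The setting above is the case $k=2$, $N=0$, $r=m-1$.

\begin{theorem}\label{thm:general}
Suppose that \eqref{eq:witt} holds with $r\ge1$, and put $C_k=2^{k+4}(k+4)!$.
\begin{enumerate}
\item[\rm(i)] If $E\subset\F_q^d$ and $|E|\ge C_kq^{d-r+1}$, then $\ex_P(E)=q^k$. There is a set $E$ of size $\frac12(q-1)^2q^{d-r-1}$ with $\ex_P(E)\le q^k-q^{k-1}$.
\item[\rm(ii)] If $\lambda>0$ and $|E|\ge\lambda q^{d-r}$, then $\ex_P(E)\ge q^k\lambda/(\lambda+2)$. For $1\le\lambda\le(q-1)^2/(2q)$, there is a set $E$ with $|E|\ge\lambda q^{d-r}$ and $\ex_P(E)\le(1-2^{-10}/\lambda)q^k$.
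\end{enumerate}
\end{theorem}

For example, in $\F_q^{2m+1}$ with $m\ge2$, the threshold for containing either of the two nondegenerate planes has order $q^{m+3}$.

\begin{remark}
Passing to $R^\perp/R$ for a random totally isotropic subspace $R$ is the idea of \cite{PSX}. It was adapted to targets of higher dimension in \cite{PSX2}, and to a one-dimensional target, with the bound $\lambda/(\lambda+2)$, by Pham, Tran, and Xue \cite{PTX}. Lemma~\ref{lem:moment} below is a version of this argument with explicit constants. The link between surjective linear projections and Kakeya sets is also known; see \cite{EOT,DD,HLS}. Here the kernel must be isotropic, and only one coset of $R^\perp$ has to be covered. The Kakeya estimate that this requires is proved by Dvir's method \cite{Dvir}.
\end{remark}

\begin{remark}
We do not lower the exponent in any distance problem. By Corollary~\ref{cor:transfer}, that is equivalent to progress in the plane. We also leave open the best constant in Theorem~\ref{thm:main}, and the limiting value of $\Phi_Q(\lambda)$ for fixed $\lambda>1$ or, when $Q$ is split, for any fixed $\lambda>0$.
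\end{remark}

\paragraph{Outline of the main ideas.}
To prove Theorem~\ref{thm:main}, we stop the second-moment extraction in dimension four, where it gives a set of density close to one. If this set contains no copy of the plane, then its complement contains a line of direction $w$ in every coset of $w^\perp$, for every isotropic $w\ne0$. Isotropic lines remain lines under the lift $x\mapsto(x,Q(x))$, and the coset becomes one more coordinate of the direction. The polynomial method then shows that the complement has density at least $1/192$, which is a contradiction.

The examples rest on a rigidity statement: a map satisfying \eqref{eq:iso} on an affinely spanning set is affine modulo a totally isotropic subspace. This reduces their construction to finding large sets in $\F_q^2$ that miss many lines in \emph{every} direction. Finally, for split forms the second moment loses a factor of two in Theorem~\ref{thm:profile}(i). We recover it by a third-moment identity, which traces the excess of zero distances to a few isotropic planes.

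Section~2 contains the second-moment and rigidity lemmas. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~3, and Theorem~\ref{thm:profile} and the corollaries in Section~4.

\section{Preliminaries}

Let $B(x,y)=\frac12(Q(x+y)-Q(x)-Q(y))$. We use Witt's extension and cancellation theorems and the following standard facts \cite{Lam,LN}. Nondegenerate forms over $\F_q$ are classified by dimension and determinant modulo squares. They represent all nonzero values in dimension at least two, and have nonzero isotropic vectors in dimension at least three. If $V\simeq W\perp H^{\perp r}$ and $R\le V$ is totally isotropic of dimension $r$, then $Q$ descends to $R^\perp/R$, and $R^\perp/R\simeq W$. We write $\ex_W$ for $\ex_{Q_W}$, where $Q_W$ is the form on $W$.

Fix a nontrivial additive character $\chi$ of $\F_q$, and put $\widehat f(\xi)=\EE_{x\in V}f(x)\chi(-B(x,\xi))$. For every subspace $S\le V$,
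\begin{equation}\label{eq:average}
 \EE_{y\in S}f(x+y)=\sum_{\xi\in S^\perp}\widehat f(\xi)\chi(B(x,\xi)).
\end{equation}

For a nondegenerate space $W$ of dimension $n\ge1$, let
\[
 s_W(t):=|\{w\in W:Q_W(w)=t\}|,\qquad\kappa(W):=q^{1-n}\max_ts_W(t)\ge1.
\]
The formulas for $s_W(t)$ in \cite[Theorems~6.26 and~6.27]{LN} give
\begin{equation}\label{eq:kappa}
 \kappa(W)\le2,\qquad\text{and}\qquad\kappa(W)\le1+\frac1q\quad\text{if $n\ge3$ or $W$ is an anisotropic plane.}
\end{equation}

\begin{lemma}\label{lem:moment}
Let $V\simeq W\perp H^{\perp r}$ with $\dim W=n\ge1$ and $r\ge1$, and put $\kappa=\kappa(W)$. If $E\subset V$ and $|E|=\lambda q^{n+r}>0$, then
\[
 q^{-n}\ex_W(E)\ge\max\Bigl\{\frac\lambda{\lambda+\kappa},\ \lambda-\frac{\lambda^2}2-\frac{(\kappa-1)\lambda}2\Bigr\}.
\]
\end{lemma}

\begin{proof}
Choose a totally isotropic $r$-dimensional subspace $R$ and a point $x\in V$ uniformly and independently, and let $X=|E\cap(x+R)|$. Then $\EE X=\lambda$.

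A coset of $R^\perp$ consists of $q^n$ cosets of $R$. Taking one point of $E$ from each of these that meets $E$ gives an isometric copy of a subset of $R^\perp/R\simeq W$. Averaging over $R$ and the cosets of $R^\perp$, we get
\begin{equation}\label{eq:occupied}
 q^{-n}\ex_W(E)\ge\PP(X\ge1).
\end{equation}

The form $H^{\perp r}$ takes the value $t$ exactly $(q^r-1)q^{r-1}+q^r1_{t=0}$ times. Hence
\[
 s_V(t)=(q^r-1)q^{n+r-1}+q^rs_W(t),
\]
while $R^\perp$ contains $q^rs_W(t)$ vectors of value $t$. Let $\xi\ne0$ and $t=Q(\xi)$. The orthogonal group is transitive on the nonzero vectors of value $t$, so $\PP(\xi\in R^\perp)$ is the proportion of these vectors that lie in $R^\perp$. Including the zero vector when $t=0$ can only increase this proportion. Therefore
\[
 \PP(\xi\in R^\perp)\le\frac{q^rs_W(t)}{s_V(t)}\le\frac{\kappa}{q^r-1+\kappa}\le\kappa q^{-r}.
\]
By \eqref{eq:average} and Parseval's identity,
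\[
 \EE X^2-\lambda^2=q^{2r}\sum_{\xi\ne0}\PP(\xi\in R^\perp)\,|\widehat{1_E}(\xi)|^2\le\kappa q^r\frac{|E|}{|V|}=\kappa\lambda.
\]
We have $\PP(X\ge1)\ge(\EE X)^2/\EE X^2$ by the Cauchy--Schwarz inequality. Since $X$ is a nonnegative integer, we also have $1_{X\ge1}\ge(3X-X^2)/2$. Both bounds now follow from \eqref{eq:occupied}.
\end{proof}

The next lemma is a converse to this way of producing isometric copies.

\begin{lemma}\label{lem:rigid}
Let $P$ be a nondegenerate form on $\F_q^k$. Suppose that $A\subset\F_q^k$ lies in no affine hyperplane, and that a map $\iota:A\to V$ satisfies \eqref{eq:iso}. Then there are a point $x_0\in V$, a linear isometry $L$ from $(\F_q^k,P)$ onto a subspace $U\le V$, and a totally isotropic subspace $R\le U^\perp$ such that
\[
 \iota(a)\in x_0+La+R\qquad(a\in A).
\]
In particular, $\iota$ is injective.
\end{lemma}

\begin{proof}
After a translation, $A$ contains $0$ and a basis $a_1,\dots,a_k$. Put $x_0=\iota(0)$, and let $B_P$ be the polar form of $P$. Polarizing \eqref{eq:iso} gives
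\begin{equation}\label{eq:gram}
 B(\iota(a)-x_0,\iota(b)-x_0)=B_P(a,b)\qquad(a,b\in A).
\end{equation}
So the linear map defined by $La_i=\iota(a_i)-x_0$ is an isometry onto a nondegenerate subspace $U$. Let $\varphi(a)=\iota(a)-x_0-La$. Taking $b=a_i$ in \eqref{eq:gram} shows that $\varphi(a)\in U^\perp$. Then \eqref{eq:gram} reduces to $B(\varphi(a),\varphi(b))=0$, and we take $R$ to be the span of $\varphi(A)$. Injectivity follows from $U\cap R=\{0\}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

We begin with a Kakeya estimate for isotropic lines. Put
\[
 \gamma_n:=2^{n+1}(n+2)!,\qquad\text{so that}\qquad\gamma_2=192.
\]

\begin{proposition}\label{prop:kakeya}
Let $V=W\perp H$ with $\dim W=n\ge1$. Suppose that, for every nonzero isotropic $w\in V$ and every $c\in\F_q$, the set $K\subset V$ contains a line $x+\F_qw$ with $B(x,w)=c$. Then $|K|>q^{n+2}/\gamma_n$.
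\end{proposition}

\begin{proof}
Use coordinates $x=(u,v,y)\in\F_q\times\F_q\times\F_q^n$ in which $Q(x)=uv+Q_W(y)$, and let $z$ be an additional variable. Put $D=(q-1)/2$. Let $\mathcal P$ be the span of the monomials in $u,v,y,z$ that have degree at most $D$ and are not divisible by $uv$. Then
\[
 \dim\mathcal P=\binom{D+n+3}{n+3}-\binom{D+n+1}{n+3}
 =\frac{2D+n+2}{(n+2)!}\prod_{i=1}^{n+1}(D+i)>\frac{q^{n+2}}{\gamma_n}.
\]
Suppose that $|K|<\dim\mathcal P$. Then some nonzero $F\in\mathcal P$ satisfies $F(x,Q(x))=0$ for all $x\in K$. Let $\delta=\deg F$, and let $F_\delta\in\mathcal P$ be its homogeneous part of degree $\delta$.

Given $w$ and $c$, take the line $x+\F_qw\subset K$ from the hypothesis. Since $Q(x+sw)=Q(x)+2cs$, the polynomial
\[
 s\longmapsto F\bigl(x+sw,\,Q(x)+2cs\bigr)
\]
vanishes on $\F_q$. Its degree is at most $\delta<q$, so its coefficient of $s^\delta$ is zero. That is, $F_\delta(w,2c)=0$.

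Apply this to the isotropic vectors $w=(1,-Q_W(y),y)$ and to all $c$. We find that
\[
 G(y,z):=F_\delta\bigl(1,-Q_W(y),y,z\bigr)
\]
vanishes on $\F_q^{n+1}$. As $\deg G\le2\delta<q$, it is the zero polynomial. By homogeneity,
\[
 F_\delta\bigl(u,-Q_W(y)/u,y,z\bigr)=u^\delta G(y/u,z/u)=0.
\]
Hence $Q=uv+Q_W(y)$ divides $u^jF_\delta$ for some $j\ge0$. Since $u$ does not divide $Q$, it follows that $Q$ divides $F_\delta$. In a lexicographic order with $u$ first, the leading monomial of $Q$ is $uv$. So the leading monomial of $F_\delta$ is divisible by $uv$, contradicting $F_\delta\in\mathcal P$.
\end{proof}

\begin{proposition}\label{prop:whole}
Let $V\simeq W\perp H^{\perp r}$ with $\dim W=n\ge1$ and $r\ge1$, and let $E\subset V$. Then $\ex_W(E)=q^n$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $r=1$ and $|E|\ge(1-1/\gamma_n)q^{n+2}$;
\item[\rm(b)] $|E|\ge\frac43\gamma_nq^{n+r+1}$.
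\end{enumerate}
\end{proposition}

\begin{proof}
(a) The set $V\setminus E$ is too small to satisfy the hypothesis of Proposition~\ref{prop:kakeya}. So there are a nonzero isotropic $w$ and a coset of $w^\perp$ in which every line of direction $w$ meets $E$. One point of $E$ from each of these lines gives an isometric copy of $w^\perp/\F_qw\simeq W$.

(b) The hypothesis forces $r\ge2$. Write $V\simeq V_1\perp H^{\perp(r-1)}$, where $V_1=W\perp H$. Apply Lemma~\ref{lem:moment} with target $V_1$ and parameter $\lambda_1=|E|/q^{n+r+1}\ge\frac43\gamma_n$. By \eqref{eq:kappa}, $\kappa(V_1)\le4/3$. So $E$ contains an isometric copy of a set $E_1\subset V_1$ whose complement has density at most $\kappa(V_1)/\lambda_1\le1/\gamma_n$. Apply (a) to $E_1$ and compose the two injections.
\end{proof}

We turn to the examples. For a nonempty $T\subset\F_q^2$, let
\[
 \pi(T):=\max\bigl\{|\psi(T)|:\psi:\F_q^2\to\F_q\text{ linear and nonzero}\bigr\}.
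\]
Thus $q-\pi(T)$ is the least number of lines missed by $T$ in any one direction.

\begin{proposition}\label{prop:lift}
Suppose that \eqref{eq:witt} holds with $r\ge1$. For every nonempty $T\subset\F_q^2$, there is a set $E\subset\F_q^d$ with
\[
 |E|=|T|\,q^{d-r-1}\qquad\text{and}\qquad\ex_P(E)\le q^{k-1}\pi(T).
\]
\end{proposition}

\begin{proof}
Write $V=V_1\perp H^{\perp(r-1)}$, where $V_1=P\perp N\perp H$. We first choose a two-dimensional subspace $\Pi=\langle\xi_1,\xi_2\rangle$ of $V_1$ with two properties:
\begin{enumerate}
\item[(1)] every isotropic vector of $\Pi$ is orthogonal to $\Pi$;
\item[(2)] no nonzero value of $N$ is a value of $Q$ on $\Pi$.
\end{enumerate}
If $N=0$, take an anisotropic plane, which exists because $\dim V_1\ge3$. Otherwise, let $\xi_2$ be a nonzero isotropic vector of the summand $H$, and choose $\xi_1$ in the summand $P\perp N$ as follows. If $\dim N=1$, let $Q(\xi_1)$ lie in the nonzero square class that $N$ does not represent. This is possible because $P\perp N$ has dimension at least two. If $\dim N=2$, then $P\perp N$ has dimension at least three, and we let $\xi_1$ be nonzero and isotropic. Properties (1) and (2) hold in each case.

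Let $R_0$ be a totally isotropic subspace of dimension $r-1$ in $H^{\perp(r-1)}$, and put
\[
 E_1=\bigl\{x\in V_1:(B(x,\xi_1),B(x,\xi_2))\in T\bigr\},\qquad E=E_1+R_0.
\]
Then $|E|=|T|q^{d-2r}q^{r-1}$, as required.

Suppose that $E$ contains an isometric copy of $A\subset\F_q^k$. If $A$ lies in an affine hyperplane, then $|A|\le q^{k-1}$ and we are done. Assume that it does not. The projection $E\to E_1$ preserves $Q$ on differences, so there is a map $\iota:A\to E_1$ satisfying \eqref{eq:iso}. Apply Lemma~\ref{lem:rigid} inside $V_1$. By Witt cancellation, $U^\perp\simeq N\perp H$, whose maximal totally isotropic subspaces are lines. Hence there is a nonzero isotropic $w\in U^\perp$ with
\[
 \iota(a)\in x_0+La+\F_qw\qquad(a\in A).
\]

There is a vector $\xi\in\Pi\cap w^\perp$ outside $\F_qw$. Indeed, if $w\notin\Pi$, any nonzero vector of $\Pi\cap w^\perp$ will do, and if $w\in\Pi$, then $\Pi\subset w^\perp$ by (1). Moreover, $\xi\notin U^\perp$. Otherwise $\xi$ would define a nonzero element of $(U^\perp\cap w^\perp)/\F_qw\simeq N$, and $Q(\xi)$ would be a nonzero value of $N$, contrary to (2).

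It follows that $a\mapsto B(x_0+La,\xi)$ is a nonconstant affine function on $\F_q^k$. On $A$ it equals $B(\iota(a),\xi)$. Since $0\ne\xi\in\Pi$ and $\iota(a)\in E_1$, it takes at most $\pi(T)$ values on $A$. Each of its level sets has $q^{k-1}$ points, so $|A|\le q^{k-1}\pi(T)$.
\end{proof}

The first set in the next lemma is the complement of the classical planar Kakeya set \cite{MT}; such complements are also used as extremal examples in \cite{FR}. The second is a projective image of a grid. Grids of this kind are familiar from point--line incidence constructions \cite{Elekes,MW}. We position ours so that it misses many lines in every direction.

\begin{lemma}\label{lem:planar}
\begin{enumerate}
\item[\rm(a)] There is $T\subset\F_q^2$ with $|T|=(q-1)^2/2$ and $\pi(T)\le q-1$.
\item[\rm(b)] If $1\le\lambda\le(q-1)^2/(2q)$, there is $T\subset\F_q^2$ with $|T|\ge\lambda q$ and $\pi(T)\le q-2^{-10}q/\lambda$.
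\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T=\{(u,v):u\ne0,\ u^2-v\text{ is a nonsquare}\}$. It misses the line $u=0$ and every line $v=2su-s^2$.

(b) If $\lambda>q/64$, the set in (a) suffices. Assume that $\lambda\le q/64$, and write $q=p^j$ with $p$ prime. Consider the integers $hp^i$, where $0\le i<j$ and $h$ is an integer with $1\le h\le\max\{1,p/8\}$. The smallest is $1$, the largest is at least $q/16$, and consecutive ones have ratio at most $16$. We may therefore fix $h$ and $i$ with
\[
 4\lambda\le hp^i\le64\lambda.
\]
Let $e_1,\dots,e_j$ be a basis of $\F_q$ over $\F_p$, and let $\Tr:\F_q\to\F_p$ be the trace. Put $I=\{0,1,\dots,\lfloor p/4\rfloor\}\subset\F_p$, so that $p/4<|I|<p/2$. Define
\begin{align*}
 X&=\bigl\{c_1e_1+\dots+c_ie_i+\tfrac t2e_{i+1}:c_1,\dots,c_i\in\F_p,\ t\in\{1,3,\dots,2h-1\}\bigr\},\\
 T&=\bigl\{(1/x,\,y/x):x\in X,\ y\in\F_q,\ \Tr y\in I\bigr\}.
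\end{align*}
Here $0\notin X$ and $|X|=hp^i\le q/3$. So $|T|\ge hp^iq/4\ge\lambda q$, and $T$ misses at least $2q/3$ vertical lines.

Now fix a slope $a\in\F_q$. The line $v=au+s$ meets $T$ exactly when $\Tr(a+sx)\in I$ for some $x\in X$. For each $\tau\in\F_p$, there are $q/p^{i+1}$ values of $s$ with
\[
 \Tr(se_1)=\dots=\Tr(se_i)=0,\qquad\Tr(se_{i+1})=\tau.
\]
All of the corresponding lines miss $T$ provided that
\[
 \Tr a+\tau t/2\notin I\qquad\text{for }t=1,3,\dots,2h-1.
\]
Call such a $\tau$ \emph{good}. We claim that at least $p/(16h)$ values of $\tau$ are good.

If $h=1$, there are $p-|I|>p/2$ good values. If $h\ge2$, then $h\le p/8$, and $J=\lfloor p/(8h)\rfloor$ is at least $p/(16h)$. Consider the integers $0\le\tau<2J$, for which $0\le\tau t<p/2$. For even $\tau$, the residue $\tau t/2$ is represented by an integer in $[0,p/4)$. For odd $\tau$, it is represented by the integer $(p+\tau t)/2\in(p/2,3p/4)$. The difference of two such representatives, one of each kind, lies in $(p/4,3p/4)$. It is therefore not congruent to a difference of two elements of $I$. Consequently, either all $J$ even values of $\tau$ are good or all $J$ odd values are. This proves the claim.

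The number of lines of slope $a$ that miss $T$ is thus at least $q/(16hp^i)\ge2^{-10}q/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $W=P\perp N$ and $n=\dim W$. Then $n\le k+2$ and $d-r=n+r$. Since $W$ is a disjoint union of translates of $(\F_q^k,P)$,
\[
 q^{-k}\ex_P(E)\ge q^{-n}\ex_W(E).
\]
The first assertion of (i) follows from Proposition~\ref{prop:whole}(b), because $\frac43\gamma_n\le C_k$. The first assertion of (ii) follows from Lemma~\ref{lem:moment} and \eqref{eq:kappa}. The two examples are obtained by applying Proposition~\ref{prop:lift} to the sets in Lemma~\ref{lem:planar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:whole}(b) with $W=(\F_q^2,P_Q)$ and $r=m-1$, noting that $\frac43\gamma_2=256$. The example is the one in Theorem~\ref{thm:general}(i).
\end{proof}

\section{Proof of Theorem \ref{thm:profile} and Corollaries \ref{cor:transfer} and \ref{cor:pins}}

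The main step is the lower bound in (i) for $V=H\perp H$. We may view this space as the $2\times2$ matrices with the determinant form. Its totally isotropic planes fall into two families $\mathcal M_1$ and $\mathcal M_2$ of size $q+1$, given by fixing the column space or the row space. Each such plane $M$ satisfies $M=M^\perp$. There are $(q+1)^2$ isotropic lines through the origin, and each lies in exactly one plane of each family. By an \emph{isotropic affine plane} we mean a coset of some $M\in\mathcal M_1\cup\mathcal M_2$.

\begin{lemma}\label{lem:third}
Let $E'\subset E\subset H\perp H$ with $|E|=\lambda q^3$. If every isotropic affine plane contains at most $\eta q^2$ points of $E'$, then
\[
 |\{(x,y)\in E\times E':Q(x-y)=0\}|\le\bigl(2\lambda+\sqrt{2\eta+2\lambda}\bigr)q^2|E|.
\]
\end{lemma}

\begin{proof}
Put $f=1_{E'}$ and $\sigma=|E|/q^4=\lambda/q$. For a totally isotropic subspace $S$, let
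\[
 g_S(x):=\sum_{\xi\in S\setminus\{0\}}\widehat f(\xi)\chi(B(x,\xi))=\EE_{y\in S^\perp}f(x+y)-\frac{|E'|}{q^4}.
\]
Then $g_S\ge-\sigma$, and $g_M\le\eta$ for every totally isotropic plane $M$. Let $g$ be the same Fourier sum taken over all nonzero isotropic $\xi$. With $\ell$ running over the isotropic lines through the origin, we have three orthogonal decompositions
\[
 g=\sum_{M\in\mathcal M_1}g_M=\sum_{M\in\mathcal M_2}g_M=\sum_\ell g_\ell.
\]
In particular, $g\ge-(q+1)\sigma$.

The mean $\EE g^3$ is the sum of $\widehat f(\xi_1)\widehat f(\xi_2)\widehat f(\xi_3)$ over nonzero isotropic vectors with $\xi_1+\xi_2+\xi_3=0$. For such a triple, $2B(\xi_1,\xi_2)=Q(\xi_3)=0$. Its span is therefore either a totally isotropic plane, or an isotropic line, which lies in exactly two such planes. Hence
\[
 \EE g^3=\sum_{M\in\mathcal M_1\cup\mathcal M_2}\EE g_M^3-\sum_\ell\EE g_\ell^3\le(2\eta+\sigma)\,\EE g^2,
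\]
where we used $g_M^3\le\eta g_M^2$ and $-g_\ell^3\le\sigma g_\ell^2$.

Let $g_+=\max\{g,0\}$ and $\theta=2\eta+2\lambda$. Since $g_+^3\le g^3+(q+1)\sigma g^2$ and $(q+2)\sigma\le2\lambda$, we obtain $\EE g_+^3\le\theta\,\EE g^2$. Put $J=\EE(1_Eg_+)$. Then $\EE g^2=\EE(fg)\le J$, and H\"older's inequality gives
\[
 J^3\le\sigma^2\,\EE g_+^3\le\sigma^2\theta J.
\]
Thus $J\le\sigma\sqrt\theta$. The number of pairs in the statement is at most
\[
 \sum_{x\in E}\sum_{M\in\mathcal M_1}|E'\cap(x+M)|\le q^2\sum_{x\in E}\bigl(g(x)+(q+1)\sigma\bigr)\le q^2|E|\bigl(\sqrt\theta+2\lambda\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:split}
If $E\subset H\perp H$ and $|E|=\lambda q^3$ with $0<\lambda\le1$, then $\ex_H(E)\ge(1-5\lambda^{1/3})|E|/q$.
\end{proposition}

\begin{proof}
Put $\eta=\lambda^{2/3}$. As long as some isotropic affine plane contains more than $\eta q^2$ remaining points of $E$, select it and remove those points. At most $|E|/(\eta q^2)=\lambda^{1/3}q$ planes are selected, and the final set $E'$ satisfies the hypothesis of Lemma~\ref{lem:third}.

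Let $x\in E$, and let $\ell$ be an isotropic line through the origin. Call $(x,\ell)$ \emph{crowded} if $x+\ell$ contains a point $y\in E$ other than $x$. By Lemma~\ref{lem:third}, at most $4\lambda^{1/3}q^2|E|$ pairs are crowded because of a point $y\in E'$.

Every other point $y$ lies in a selected plane $y_0+M$. For fixed $x$, one such plane accounts for at most $q+1$ lines $\ell$. Indeed, if $x\in y_0+M$, then $\ell\subset M$. If $x\notin y_0+M$, then $x-y_0\notin M^\perp$, so $y\mapsto Q(x-y)$ is a nonconstant affine function on $y_0+M$ and has $q$ zeros.

Altogether, at most $5\lambda^{1/3}(q+1)^2|E|$ pairs are crowded. So for some $\ell$, the set $E$ meets at least $(1-5\lambda^{1/3})|E|$ cosets of $\ell$. One of the $q$ cosets of $\ell^\perp$ contains at least a proportion $1/q$ of them. Since $\ell^\perp/\ell\simeq H$, the proposition follows.
\end{proof}

The example for part (ii) comes from a conic.

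\begin{lemma}\label{lem:conic}
If $0<\lambda\le1$, there is $T\subset\F_q^2$ with $|T|\ge\lambda q$ and $\pi(T)\le(\lambda-\lambda^2/2)q+O(\sqrt{q\log q})$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the unit circle of an anisotropic binary form, so that $|\mathcal C|=q+1$. Every nonzero linear functional $\psi$ is the coordinate $u$ in some coordinate system in which $\mathcal C$ has the equation $au^2+bv^2=1$, with $ab\ne0$. So the fibres of $\psi$ on $\mathcal C$ have at most two points, and at most two fibres are singletons.

Form $T_0$ by keeping each point of $\mathcal C$ independently with probability $\lambda$. Then $|T_0|$ and $|\psi(T_0)|$ are sums of at most $q+1$ independent indicators, and
\[
 \EE|T_0|=\lambda(q+1),\qquad\EE|\psi(T_0)|\le\frac{q+1}2(2\lambda-\lambda^2)+2.
\]
Put $\omega=\sqrt{(q+1)\log(q+2)}$. By Hoeffding's inequality, each of these sums deviates from its mean by more than $\omega$ with probability at most $2(q+2)^{-2}$. There are $q+1$ functionals up to scaling, so for some $T_0$ no such deviation occurs. Adding at most $\omega+1$ arbitrary points to $T_0$ gives the required set.
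\end{proof}

We also use the standard cylinder construction. Write $\F_q^{2m}=(\F_q^2,P_Q)\perp H^{\perp(m-1)}$, and fix a totally isotropic subspace $R_0$ of dimension $m-1$ in the second summand. For $A_0\subset\F_q^2$, the \emph{cylinder} $A_0+R_0$ has $q^{m-1}|A_0|$ points, and its projection onto $A_0$ preserves distances.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Passing to a subset does not increase $\ex_{P_Q}$. For the upper bounds on $\Phi_Q$, it is therefore enough to give examples with $|E|\ge\lambda q^{m+1}$. In particular, part (iii) follows from Theorem~\ref{thm:general}(ii). From now on, assume that $1/q\le\lambda\le1$.

For the upper bound in (i), let $E$ be the cylinder over a set $A_0$ of size $\lceil\lambda q^2\rceil\ge q$. Suppose that $E$ contains an isometric copy of $A$. If $A$ is collinear, then $|A|\le q\le|A_0|$. Otherwise, the composite map $A\to E\to A_0$ is injective by Lemma~\ref{lem:rigid}. In both cases, $|A|\le\lambda q^2+1$.

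Suppose that $Q$ is not split. Lemma~\ref{lem:moment} and \eqref{eq:kappa} give
\[
 \Phi_Q(\lambda)\ge\lambda-\frac{\lambda^2}2-\frac\lambda{2q}\ge(1-\lambda)\lambda,
\]
which proves the lower bounds in (i) and (ii). For $\lambda\le q^{-1/4}$, the upper bound in (ii) follows from that in (i). For $\lambda>q^{-1/4}$, it follows from Proposition~\ref{prop:lift} and Lemma~\ref{lem:conic}, which give $\Phi_Q(\lambda)\le\lambda-\lambda^2/2+O(q^{-1/2}\sqrt{\log q})$.

It remains to prove the lower bound in (i) for split $Q$. We may assume that $7\lambda^{1/3}<1$. Let $|E|=\lambda q^{m+1}$. Then $E$ contains an isometric copy of a set $E_1\subset H\perp H$ with
\[
 |E_1|\ge q^4\,\frac{\lambda/q}{\lambda/q+1+1/q}\ge\Bigl(1-\frac2q\Bigr)\lambda q^3.
\]
This is trivial for $m=2$. For $m\ge3$, it is Lemma~\ref{lem:moment} with $W=H\perp H$. Since $2\lambda q^2\ge1$, we can delete points so that $(1-2/q)\lambda q^3\le|E_1|\le\lambda q^3$. Proposition~\ref{prop:split} and the inequality $1/q\le\lambda^{1/3}$ now give
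\[
 \ex_H(E)\ge(1-5\lambda^{1/3})\Bigl(1-\frac2q\Bigr)\lambda q^2\ge(1-7\lambda^{1/3})\lambda q^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
The argument is the same in the pinned and unpinned cases. Write $\alpha_Q(t)=\lambda q^{m+1}$. The cylinder over an extremal planar set shows that $\lambda\ge\mu$. Conversely, a planar set with an isometric copy in an extremal set for $Q$ inherits the restriction on distances. Hence $\Phi_Q(\lambda)\le\mu$.

If $Q$ is not split, Lemma~\ref{lem:moment} gives $\lambda\le(1+1/q)\mu/(1-\mu)$, which suffices. If $Q$ is split, the same lemma gives $\lambda\le2\mu/(1-\mu)\le4\mu$, which suffices when $\mu\ge10^{-4}$. Suppose that $\mu<10^{-4}$. An isotropic line shows that $\mu\ge1/q$, so Theorem~\ref{thm:profile}(i) applies. It yields $\lambda\le\mu/(1-7(4\mu)^{1/3})=(1+O(\mu^{1/3}))\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pins}]
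Use Theorem~\ref{thm:main} to take isometric copies of the plane out of $E$, one at a time, until fewer than $256q^{m+2}$ points are left. These leftover points are the ones to be removed. If $x=\iota_0(b)$ belongs to the copy $\iota_0:\F_q^2\to E$, then $a'\mapsto\iota_0(a'-a+b)$ is the required injection on $A$.
\end{proof}

\end{document}
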